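\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}

\title{Clique-factors in sparse pseudorandom graphs via alternating paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, elementary proof that, for $t\ge3$ and large~$n$,
  every $(n,d,\lambda)$-graph with $d\ge1$ and
  $\lambda\le d^{t-1}/(2^{t+3}t^2n^{t-2})$ has $\lfloor n/t\rfloor$
  vertex-disjoint copies of~$K_t$. This contains the theorem of Han,
  Kohayakawa and Person on near-perfect clique-factors, with their
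  constant, and it also reproves the triangle-factor conjecture of
  Krivelevich, Sudakov and Szab\'o, first settled by Morris. The only
  results we quote are the expander mixing lemma and Chernoff's
  inequality.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

How evenly must the edges of a sparse graph be distributed before its
vertices can be partitioned into cliques of a given size? This question
is usually asked for \emph{$(n,d,\lambda)$-graphs}: $d$-regular graphs
on~$n$ vertices in which all adjacency eigenvalues other than the largest
one lie in $[-\lambda,\lambda]$. We always assume $d\ge1$, since the
edgeless graph is a trivial exception to every clique-finding statement
below. The parameter~$\lambda$ controls the edge distribution as follows,
where $e(A,B)$ counts the ordered pairs of adjacent vertices in
$A\times B$. See~\cite{KS06} for background.

\begin{theorem}[Expander mixing lemma~\cite{AC88}]
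  \label{thm:EML}
  Any two vertex sets $A$ and $B$ in an $(n,d,\lambda)$-graph satisfy
  \[
    \Big|e(A,B)-\frac dn|A||B|\Big|\le\lambda\sqrt{|A||B|}.
  \]
\end{theorem}

A \emph{$K_t$-factor} is a partition of the vertex set into cliques of
size~$t$. Krivelevich, Sudakov and Szab\'o~\cite{KSS04} obtained
triangle-factors for $3\mid n$ and $\lambda=o(d^3/(n^2\log n))$, and
conjectured that $\lambda\le cd^2/n$ is enough for some constant $c>0$.
Alon's triangle-free graphs~\cite{Alon94} show that one cannot ask for
more. The hypothesis was relaxed to $\lambda=o(d^{5/2}/n^{3/2})$ by Allen,
B\"ottcher, H\`an, Kohayakawa and Person~\cite{ABHKP17}, and to
$\lambda\le cd^2/(n\log n)$ by Nenadov~\cite{Nen19}; see
also~\cite{HKMP19} for larger cliques. Under a hypothesis of the
conjectured order, Han, Kohayakawa and Person covered almost all
vertices.

\begin{theorem}[Han, Kohayakawa and Person~\cite{HKP21}]
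  \label{thm:HKP}
  Let $t\ge3$ and let $n$ be sufficiently large in terms of~$t$. In an
  $(n,d,\lambda)$-graph with $\lambda\le d^{t-1}/(50t4^{t-2}n^{t-2})$,
  some family of vertex-disjoint copies of~$K_t$ misses at most
  $n^{1-1/(8t^4)}$ vertices.
\end{theorem}

Their proof produces polynomially many fractional $K_t$-factors by linear
programming duality. It has separate arguments for large and small~$d$,
the latter using Janson's inequality, and it ends with the hypergraph
matching theorem of Kostochka and R\"odl~\cite{KR98}. Morris~\cite{Mor25}
later proved the conjecture, and obtained $K_t$-factors whenever
$t\mid n$ and $\lambda\le c_td^{t-1}/n^{t-2}$ for a sufficiently small
$c_t>0$. His 75-page paper combines fractional methods with a cascade of
absorbing structures.

We give a simpler proof of Theorem~\ref{thm:HKP}. It treats all densities
at once and needs no fractional factors, counting of cliques or
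hypergraph matching theorems. At no extra cost, it leaves fewer than~$t$
vertices uncovered.

\begin{theorem}[Main result]
  \label{thm:main}
  Let $t\ge3$ and let $n$ be sufficiently large in terms of~$t$. Every
  $(n,d,\lambda)$-graph with
  \[
    \lambda\le\frac1{2^{t+3}t^2}\cdot\frac{d^{t-1}}{n^{t-2}}
  \]
  contains $\lfloor n/t\rfloor$ vertex-disjoint copies of~$K_t$.
\end{theorem}

For $t\ge3$ we have $t\le25\cdot2^{t-6}$, that is,
$2^{t+3}t^2\le50t4^{t-2}$ (for triangles, $576\le600$). Also
$t-1\le n^{1-1/(8t^4)}$ for large~$n$. Hence Theorem~\ref{thm:main}
implies Theorem~\ref{thm:HKP} exactly as stated.

Section~\ref{sec:tools} contains two standard consequences of
Theorem~\ref{thm:EML}. Section~\ref{sec:outline} describes the argument
and the earlier ideas on which it draws. Its two ingredients are prepared
in Sections~\ref{sec:family} and~\ref{sec:cover} and combined in
Section~\ref{sec:main}. Section~\ref{sec:remarks} discusses bijumbled
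graphs.

\section{Tools and auxiliary results}
\label{sec:tools}

\subsection{Setting}
Until the end of Section~\ref{sec:main}, let $G=(V,E)$ be as in
Theorem~\ref{thm:main}, and put
\[
  q:=\frac d{2n}\le\frac12
  \qquad\text{and}\qquad
  m:=\Big\lceil\frac n{16t^2}\Big\rceil.
\]
By the hypothesis on~$\lambda$, and because $n$ is large,
\begin{equation}
  \label{eq:par}
  \lambda\le q^{t-1}m
  \qquad\text{and}\qquad
  m\le\frac n{14t^2}<\frac n{100}.
\end{equation}
We identify a clique with its vertex set. A \emph{tiling} is a
family~$\cT$ of disjoint $t$-cliques, and $V(\cT)$ is the set of vertices
it covers. We write $N(v)$ for the neighbourhood of~$v$.

\subsection{Cliques in $(n,d,\lambda)$-graphs}
Variants of the next two statements appear, for example,
in~\cite[Section~2]{Nen19}. For $Y\subseteq V$ let
\[
  B(Y):=\{v\in V\colon |N(v)\cap Y|<q|Y|\}.
\]

\begin{fact}
  \label{fact:bad}
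  If $0\le j\le t-2$ and $|Y|\ge q^jm$, then
  $|B(Y)|\le4^{j+2-t}q^jm$.
\end{fact}

\begin{proof}
  With $B=B(Y)$, Theorem~\ref{thm:EML} gives
  $q|B||Y|\ge e(B,Y)\ge2q|B||Y|-\lambda\sqrt{|B||Y|}$. Hence
  $|B||Y|\le(\lambda/q)^2\le q^{2t-4}m^2$, and so
  $|B|\le q^{2(t-2-j)}q^jm$. Now use $q\le1/2$.
\end{proof}

\begin{lemma}
  \label{lem:clique}
  Let $1\le s\le t$, and let $U_1,\dots,U_s\subseteq V$ be sets, not
  necessarily disjoint, each with more than $q^{t-s}m$ vertices. Then
  there is an $s$-clique $\{v_1,\dots,v_s\}$ with $v_i\in U_i$ for
  all~$i$.
\end{lemma}

\begin{proof}
  The case $s=1$ is trivial. For $s\ge2$, Fact~\ref{fact:bad} with
  $j=t-s$ shows that $B(U_1)\cup\dots\cup B(U_{s-1})$ has at most
  $(s-1)4^{2-s}q^{t-s}m<|U_s|$ vertices. Choose $v_s\in U_s$ outside this
  union, and apply induction to the sets $U_i\cap N(v_s)$ with $i<s$,
  each of which has more than $q^{t-s+1}m$ vertices.
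\end{proof}

In particular, every set of more than $qm$ vertices contains a
$(t-1)$-clique.

\section{Proof outline}
\label{sec:outline}

Say that a vertex~$x$ \emph{extends} a $(t-1)$-clique~$S$ if
$S\subseteq N(x)$. For a family~$\cS$ of $(t-1)$-cliques and
$X\subseteq V$, let
\[
  \Gamma_{\cS}(X):=\{S\in\cS\colon\text{some $x\in X$ extends $S$}\}.
\]
A greedy tiling may get stuck with linearly many uncovered vertices. It
can, however, be modified: if $S\cup\{y\}$ belongs to the tiling and an
uncovered vertex~$x$ extends~$S$, then $x$ can take the place of~$y$.
Then $y$ can displace another vertex, and so on. Suppose that each of~$t$
uncovered vertices can in this way release any one of more than~$m$
vertices, without interfering with the others. By Lemma~\ref{lem:clique}
we can arrange that the released vertices form a clique, and the tiling
grows.

We therefore fix $t$ families of $(t-1)$-cliques and consider only
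tilings that keep these cliques intact. Exchanges then follow alternating
paths in a bipartite graph between vertices and cliques. As in the proof
of Hall's theorem, the set of vertices that can be reached does not
expand in this graph, so it is large provided that all small sets do
expand. For randomly chosen families, sets of size~$m$ expand
(Section~\ref{sec:family}). This confines the smaller obstructions to one
small exceptional set, which we cover at the outset
(Section~\ref{sec:cover}).

Several of these ideas are borrowed. An alternating path is a chain of
copies of $K_{t+1}$ minus an edge. Such chains and trees, joined by a
transversal clique, were used by Krivelevich~\cite{Kri97},
Nenadov~\cite{Nen19} and Morris~\cite{Mor25}, and these are the closest
precedents for our argument. Shifting vertices along paths of an
auxiliary digraph is also familiar from the proof of the
Hajnal--Szemer\'edi theorem in~\cite{KK08}. The absorber
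of~\cite{HKMP19} matches vertices to $(t-1)$-cliques according to a
template of Montgomery. Removing a maximal non-expanding set is a
standard device; see~\cite[Section~3.7]{Mon19} and~\cite{Nen19}. The
random reserve for low-degree vertices in Section~\ref{sec:cover} is as
in~\cite{Nen19}. The saving here is that no chain or template is embedded
in advance: the paths are found afresh in the current tiling, so the same
families serve for every augmentation.

\section{An expanding family of cliques}
\label{sec:family}

The aim of this section is the following proposition.

\begin{proposition}
  \label{prop:family}
  Let $A\subseteq V$ with $|A|\ge n/4+6tm$. There are disjoint
  $t$-cliques $T_1,\dots,T_{6m}\subseteq A$ and $(t-1)$-cliques
  $S_k\subseteq T_k$ such that $\cS=\{S_1,\dots,S_{6m}\}$ satisfies
  \begin{equation}
    \label{eq:expand}
    |\Gamma_{\cS}(X)|>2m
    \qquad\text{for all $X\subseteq V$ with $|X|\ge m$.}
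  \end{equation}
\end{proposition}

We choose the cliques one at a time, as follows.

\begin{lemma}
  \label{lem:random}
  For every $A_0\subseteq V$ with $|A_0|\ge n/4$ there is a random
  $t$-clique $\{v_1,\dots,v_t\}\subseteq A_0$ such that, for each fixed
  set $X$ of $m$ vertices,
  \[
    \PP\big(\text{no vertex of $X$ extends }\{v_1,\dots,v_{t-1}\}\big)
    \le8m/n.
  \]
\end{lemma}

\begin{proof}
  For $j=0,\dots,t-2$, choose $v_{j+1}$ uniformly from
  $A_j\setminus B(A_j)$ and put $A_{j+1}:=A_j\cap N(v_{j+1})$.
  Inductively $|A_j|\ge q^jn/4$, so by Fact~\ref{fact:bad} there are at
  least $q^j(n/4-m)\ge q^jn/6$ choices for~$v_{j+1}$. Finally take any
  $v_t$ in the non-empty set~$A_{t-1}$.

  Given $X$, put $X_0:=X$ and $X_{j+1}:=X_j\cap N(v_{j+1})$. The vertices
  of $X_{t-1}$ extend $\{v_1,\dots,v_{t-1}\}$. If $X_{t-1}$ is empty,
  then there is a first $j\le t-2$ with $v_{j+1}\in B(X_j)$, and for
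  this~$j$ we have $|X_j|\ge q^jm$. By Fact~\ref{fact:bad}, the
  probability that such a~$j$ exists is at most
  \[
    \sum_{j=0}^{t-2}\frac{4^{j+2-t}q^jm}{q^jn/6}
    \le\frac43\cdot\frac{6m}n=\frac{8m}n.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
  For $k=1,\dots,6m$, draw $T_k=\{v_1,\dots,v_t\}$ by
  Lemma~\ref{lem:random} from $A\setminus(T_1\cup\dots\cup T_{k-1})$, and
  let $S_k:=T_k\setminus\{v_t\}$. If~\eqref{eq:expand} fails, then there
  are a set $X$ of exactly $m$ vertices and $4m$ indices~$k$ for which no
  vertex of~$X$ extends~$S_k$. For fixed $X$ and $k$ this has probability
  at most $8m/n$, whatever the earlier choices were. Since $m/n<1/100$,
  the probability that~\eqref{eq:expand} fails is at most
  \[
    \binom nm\binom{6m}{4m}\Big(\frac{8m}n\Big)^{4m}
    \le\bigg(\frac{en}m\cdot2^6\Big(\frac{8m}n\Big)^4\bigg)^m
    \le\Big(\frac{2^{18}e}{10^6}\Big)^m<1.\qedhere
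  \]
\end{proof}

\section{Covering a small set of vertices}
\label{sec:cover}

Next we set aside vertices that will let us cover any small set later.

\begin{proposition}
  \label{prop:cover}
  There is $Z\subseteq V$ with $|Z|\le n/4$ and the following property.
  If $\cT$ is a tiling of $G-Z$ with $|V(\cT)|\le6t^2m$, and
  $X\subseteq V$ has $|X|\le tm$, then some tiling of~$G$ contains~$\cT$
  and covers~$X$.
\end{proposition}

\begin{proof}
  A graph with an edge has an eigenvalue at most~$-1$. Hence
  $1\le\lambda\le d^2/n$, and $d\ge\sqrt n$. Put each vertex in~$Z$
  independently with probability~$1/5$. By Chernoff's
  inequality~\cite[Corollary~2.3]{JLR00}, a binomial random variable with
  mean~$\mu$ deviates from~$\mu$ by at least $\mu/4$ with probability at
  most $2e^{-\mu/48}$. As $2(n+1)e^{-\sqrt n/240}<1$, we may fix $Z$ so
  that $|Z|\le n/4$ and every vertex has at least $d/8=qn/4$ neighbours
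  in~$Z$.

  Let $\cT$ and $X$ be given; we may assume $X\cap V(\cT)=\emptyset$.
  Take a maximal tiling~$\cF$ of $G-V(\cT)$ in which each clique has one
  vertex in~$X$ and its other $t-1$ vertices outside $X\cup Z$. Put
  \[
    L:=X\setminus V(\cF)
    \qquad\text{and}\qquad
    Y:=V\setminus\big(Z\cup V(\cT)\cup X\cup V(\cF)\big).
  \]
  Since $|X\cup V(\cF)|\le t|X|\le t^2m$, we get
  $|Y|\ge3n/4-7t^2m\ge n/4$ from~\eqref{eq:par}. If $x\in L$, then
  $N(x)\cap Y$ contains no $(t-1)$-clique by the maximality of~$\cF$, so
  $|N(x)\cap Y|\le qm<q|Y|$ by Lemma~\ref{lem:clique}. Thus
  $L\subseteq B(Y)$, and Fact~\ref{fact:bad} with $j=1$ gives
  $|L|\le qm$.

  Now ignore~$\cF$, and greedily build a tiling~$\cL$ inside $L\cup Z$
  that covers~$L$. This is possible because, at any stage, an uncovered
  $x\in L$ has at least $qn/4-t|L|\ge q(n/4-tm)>qm$ unused neighbours
  in~$Z$, and these contain a $(t-1)$-clique. A clique of~$\cF$ can meet
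  $V(\cL)$ only in its vertex from~$X$. So $\cT$, $\cL$ and those cliques
  of~$\cF$ that avoid~$V(\cL)$ together form a tiling that covers~$X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Let $Z$ be given by Proposition~\ref{prop:cover}. Since
$|V\setminus Z|\ge n/4+6t^2m$, we can apply
Proposition~\ref{prop:family} $t$ times, each time to the unused part of
$V\setminus Z$. We obtain a tiling~$\cT$ of $G-Z$ on $6t^2m$ vertices and
families $\cS_1,\dots,\cS_t$ satisfying~\eqref{eq:expand}, whose members
all lie in distinct cliques of~$\cT$. Write $\cS:=\bigcup_i\cS_i$ and
$\Gamma_i:=\Gamma_{\cS_i}$.

For each~$i$, let $X_i\subseteq V$ be a largest set such that
\begin{equation}
  \label{eq:Xi}
  |\Gamma_i(X_i)|\le|X_i|\le2m;
\end{equation}
the empty set is a candidate. By~\eqref{eq:expand} we have $|X_i|<m$.
Call a tiling \emph{admissible} if it covers $X_1\cup\dots\cup X_t$ and
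every $S\in\cS$ is contained in one of its cliques. By
Proposition~\ref{prop:cover}, admissible tilings exist. Let $\cM$ be one
with the most cliques, and suppose for a contradiction that it leaves $t$
distinct vertices $u_1,\dots,u_t$ uncovered.

For $S\in\cS$, let $\pi(S)$ be the vertex with $S\cup\{\pi(S)\}\in\cM$.
Since $2(t-1)>t$, different members of~$\cS$ lie in different cliques
of~$\cM$, so $\pi$ is injective. Let $D_i$ be the digraph on~$V$ with an
arc from $x$ to $\pi(S)$ whenever $x$ extends $S\in\cS_i$. Let $R_i$ be
the set of vertices reachable from~$u_i$ in~$D_i$, including~$u_i$.
As $R_i\subseteq\{u_i\}\cup\pi(\cS_i)$, the sets $R_1,\dots,R_t$ are
disjoint.

We claim that $|R_i|>m$. Let
$S\in\Gamma_i(R_i)\setminus\Gamma_i(X_i)$. Then $\pi(S)\in R_i$ by the
definition of~$R_i$, and $\pi(S)\notin X_i$ because $\pi(S)$
extends~$S$. As $\pi$ is injective,
\[
  |\Gamma_i(X_i\cup R_i)|\le|\Gamma_i(X_i)|+|R_i\setminus X_i|
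  \le|X_i\cup R_i|.
\]
The uncovered vertex $u_i$ is not in~$X_i$, so $X_i\cup R_i$ is larger
than~$X_i$ and cannot satisfy~\eqref{eq:Xi}. Hence $|X_i\cup R_i|>2m$,
and the claim follows.

By Lemma~\ref{lem:clique}, there is a clique $\{r_1,\dots,r_t\}$ with
$r_i\in R_i$. For each~$i$, take a directed path
$u_i=x_0,x_1,\dots,x_\ell=r_i$ in~$D_i$, possibly with $\ell=0$. For
$1\le j\le\ell$ we have $x_j=\pi(S_j)$ for some $S_j\in\cS_i$ that
$x_{j-1}$ extends, and we replace the clique $S_j\cup\{x_j\}$ of~$\cM$ by
$S_j\cup\{x_{j-1}\}$. The $t$ paths are disjoint and involve different
cliques of~$\cM$, so the result is a tiling of
\[
  \big(V(\cM)\cup\{u_1,\dots,u_t\}\big)\setminus\{r_1,\dots,r_t\}.
\]
Add the clique $\{r_1,\dots,r_t\}$. The new tiling covers
$V(\cM)\cup\{u_1,\dots,u_t\}$, and every $S\in\cS$ still lies in one of
its cliques. It is therefore admissible and larger than~$\cM$, a
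contradiction. So $\cM$ misses at most $t-1$ vertices, which means that
$|\cM|=\lfloor n/t\rfloor$.\qed

\section{Concluding remarks}
\label{sec:remarks}

Morris's theorem~\cite{Mor25} is stated for \emph{$(p,\beta)$-bijumbled}
graphs, in which $|e(A,B)-p|A||B||\le\beta\sqrt{|A||B|}$ for all vertex
sets $A$ and~$B$. Our proof applies to these as well. Fix $0<\gamma\le1$,
let $n$ be large, and suppose that such a graph, with $0<p\le1$, has
minimum degree at least $\gamma pn$ and
$\beta\le\gamma p^{t-1}n/(2^{t+3}t^2)$. Take $q:=p/2$ and
$m:=\lceil\gamma n/(16t^2)\rceil$, so that \eqref{eq:par} holds with
$\beta$ in place of~$\lambda$. Only the proof of
Proposition~\ref{prop:cover} needs adjusting. A single edge shows that
$\beta\ge1-p$, which forces $pn\ge\sqrt n$. So we can choose $Z$ to
contain at least $\gamma qn/4$ neighbours of each vertex, and this
suffices because $(t+1)m<\gamma n/4$. We again obtain
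$\lfloor n/t\rfloor$ disjoint copies of~$K_t$.

We have not tried to optimize the constant in Theorem~\ref{thm:main}.
For $t=3$ the order of magnitude of the bound on~$\lambda$ is best
possible~\cite{Alon94,KSS04}. For $t\ge4$ our argument says nothing about
its sharpness; see the discussion in~\cite{Mor25}.

\end{document}
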